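\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cc}{\mathbf c}

\title[Twist coefficients and the geometry of open books]{Which fractional Dehn twist coefficients determine the geometry of an open book?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito and Kawamuro proved that the Nielsen--Thurston type of the monodromy determines the geometric type of an open book if all its fractional Dehn twist coefficients exceed $4$ in absolute value, or exceed $1$ when the binding is connected. We find exactly the coefficient vectors for which this conclusion holds. They are the vectors that have no entry in $\{0\}\cup\{\pm 2/b: b\ge2\}$, contain each of $2$ and $-2$ at most once, and are not permutations of $\pm(-2,3,6)$ or $\pm(-2,4,4)$. In particular, the optimal replacement for the constant $4$ is $2$. The positive result also holds for exteriors of closed braids.
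\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected oriented surface with $\chi(S)<0$, and let $C_1,\dots,C_r$ ($r\geq 1$) be some of its boundary components. Let $\phi$ be an orientation-preserving homeomorphism of $S$ fixing each $C_i$ pointwise. Form $M=M(S,\phi)$ from the mapping torus of $\phi$ by Dehn filling each torus $C_i\times S^1$ along the \emph{meridian} $\{pt\}\times S^1$. If the $C_i$ are all of $\partial S$, then $M$ is the closed manifold with open book $(S,\phi)$. Allowing further boundary components covers the exteriors of closed braids in open books.

Let $c_i=c(\phi,C_i)\in\Q$ be the fractional Dehn twist coefficient \cite{HKM}, and put $\cc=(c_1,\dots,c_r)$. For a closed braid $L$ these are the numbers $c(\phi,L,C_i)$ of \cite{IK}. We say that \emph{the trichotomy holds} for $(S,\phi)$ if:
\begin{enumerate}
\item[(T1)] $M$ is toroidal if and only if $\phi$ is reducible;
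\item[(T2)] $M$ is hyperbolic if and only if $\phi$ is pseudo-Anosov;
\item[(T3)] $M$ is Seifert fibered if and only if $\phi$ is periodic.
\end{enumerate}
Here \emph{toroidal} means containing an embedded incompressible torus that is not boundary parallel. The type of $\phi$ refers to its free isotopy class. A map is \emph{reducible} if it preserves a nonempty essential multicurve, so a periodic map may also be reducible.

\subsection*{Previous results}
The main theorem of Ito and Kawamuro \cite[Theorems 8.3 and 8.4]{IK} says that the trichotomy holds if $r=1$ and $|c_1|>1$, or if $|c_i|>4$ for all $i$. I know of no later improvement of the full trichotomy.

More is known when $\phi$ is pseudo-Anosov. Suppose that its invariant laminations have $p_i$ prongs at $C_i$, and put $\kappa_i=p_i|c_i|\in\Z$. If $M$ is closed and all $\kappa_i\ge2$, then $M$ is irreducible with infinite fundamental group, by Gabai and Oertel \cite{GO}. For connected binding, a theorem of Wu \cite[Theorem 2.5]{Wu} and geometrization show that $M$ is hyperbolic if the numerator of $|c_1|$ is at least $3$; see also \cite{Ni}. Hyperbolicity when all $\kappa_i\geq3$ should be regarded as known for any number of components. It can be obtained, for instance, from the pseudo-Anosov flows without perfect fits in \cite[Section 5]{AT}. These results do not decide hyperbolicity when some $\kappa_i=2$. Schmalian \cite{Sc} obtains finer geometric information when the $|c_i|$ exceed a constant depending on $S$.

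\subsection*{New results}

\begin{definition}
A vector $\cc\in\Q^r$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] no entry lies in $\{0\}\cup\{\pm 2/b: b=2,3,4,\dots\}=\{0,\pm1,\pm\frac23,\pm\frac12,\pm\frac25,\dots\}$, and
\item[(A2)] at most one entry equals $2$, and at most one entry equals $-2$.
\end{enumerate}
It is \emph{flat} if it is a permutation of $\pm(-2,3,6)$ or $\pm(-2,4,4)$.
\end{definition}

\begin{mainthm}\label{A}
If $\cc$ is admissible, then $M$ is irreducible and {\rm(T2)} and {\rm(T3)} hold. Statement {\rm(T1)} also holds, unless $S$ is a pair of pants and $\cc$ is flat. In that case $\phi$ is not reducible and $M$ is a torus bundle.
\end{mainthm}

\begin{mainthm}\label{B}
For every $\cc\in\Q^r$ that is not admissible, there is an open book with exactly $r$ binding components, pseudo-Anosov monodromy and coefficient vector $\cc$ whose closed manifold contains an embedded Klein bottle. This manifold is not hyperbolic.
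\end{mainthm}

The two theorems immediately give the following.

\begin{maincor}
The trichotomy holds for every open book with coefficient vector $\cc$ if and only if $\cc$ is admissible and not flat. In particular:
\begin{enumerate}
\item For any $r$, it holds if $|c_i|>1$ and $|c_i|\ne2$ for all $i$.
\item The hypothesis $|c_i|>4$ of \cite{IK} can be replaced by $|c_i|>2$. For no $r\ge2$ can it be replaced by $|c_i|\geq2$, even for pseudo-Anosov maps with positive coefficients.
\end{enumerate}
\end{maincor}

Thus no further improvement is possible in terms of the coefficients alone. The main new ingredients are the analysis of the borderline case $\kappa_i=2$ in Section~\ref{s:border} and the construction in Section~\ref{s:examples}. They show, for example, that $(2,-2)$ forces the trichotomy while $(2,2)$ does not. The idea of measuring twisting by following arcs through saddles comes from \cite{IK}. For the study of surfaces in bundles through their saddles, see also \cite{FH}.

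\section{Preliminaries}

We use freely the Nielsen--Thurston classification \cite{FM}, Thurston's hyperbolization theorems, geometrization, and the basic theory of Seifert manifolds \cite{Ha,Ja}. We write $T_A$ for the product of the right-handed Dehn twists about the components of a multicurve $A$.

\subsection{The circle at infinity}
Give the interior of $S$ a complete hyperbolic metric of finite area. Boundary lines of the universal cover $\tilde S$ correspond bijectively to parabolic points $v\in\partial\HH^2$. Identify $L_v=\partial\HH^2\setminus\{v\}$ with $\R$ so that the deck transformations fixing $v$ are the integer translations.

Suppose that $v$ corresponds to a line $\tilde C$ over the boundary component $C$. A map fixing $C$ pointwise acts on $L_v$ through its lift fixing $\tilde C$ pointwise. We orient $\partial\HH^2$, and so every $L_v$, so that $T_C$ acts by $z\mapsto z+1$. Then $c(\phi,C)$ is the translation number of $\phi$ on $L_v$ \cite[Theorem 4.16]{IK}. We use three standard facts.
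\begin{enumerate}
\item[(F1)] A right-handed Dehn twist $T$ satisfies $T(z)\ge z$ on $L_v$ \cite{HKM}. Hence $c(T\phi,C)\ge c(\phi,C)$.
\item[(F2)] A map supported away from an arc or ray that starts on $C$ fixes the endpoints in $L_v$ of its lifts that start on $\tilde C$.
\item[(F3)] If points $z_j\in L_v$ satisfy $z_{j+q}=z_j+1$ and $\phi(z_j)\le z_{j+k}$ for all $j\in\Z$, where $q>0$, then $c(\phi,C)\le k/q$. Indeed, $\phi^q(z_0)\le z_0+k$.
\end{enumerate}

\subsection{Prongs}
Let $\phi$ be pseudo-Anosov, with mapping torus
\[N=S\times\R\,/\,(x,t+1)\sim(\phi(x),t).\]
Let $\Lambda$ be one of its two invariant geodesic laminations. It is compact, minimal and filling. The complementary region containing a given cusp is a once-punctured ideal $p$-gon, with $p\geq 1$. Its lift at $v$ has ideal vertices $\xi_j\in L_v$, where $\xi_j<\xi_{j+1}$ and $\xi_{j+p}=\xi_j+1$. No $\xi_j$ is fixed by a nontrivial deck transformation of $\tilde S$.

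We call the geodesics $v\xi_j$ \emph{prongs}, and the ideal triangles $(v,\xi_j,\xi_{j+1})$ \emph{sectors}. Prongs are disjoint from one another and from the preimage of $\Lambda$. Distinct sectors have disjoint interiors.

The group $\pi_1N$ acts on $\partial\HH^2$ as the group of all lifts of powers of $\phi$. It preserves the orientation and permutes the sectors. The boundary planes of $\tilde N=\tilde S\times\R$ correspond to the parabolic points. An element of $\pi_1N$ fixing $v$ acts by $\xi_j\mapsto\xi_{j+k}$ for some $k$, and we put $\kappa=|k|$. This defines $\kappa(\sigma)$ for each essential closed curve $\sigma$ in the boundary of $N$ or of a finite cover of $N$. In particular,
\begin{equation}\label{kappa}
\kappa(\text{boundary curve of a fiber})=p,\qquad \kappa(\text{meridian of }C)=p\,|c(\phi,C)|.
\end{equation}

\subsection{Essential surfaces}
Essential surfaces will be connected and orientable. An essential surface $F$ with boundary, in $N$ or in a finite cover of $N$, has the following standard property. It follows from the loop theorem applied to the double.
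\begin{enumerate}
\item[(E)] Each component of the preimage of $F$ in $\tilde N$ is simply connected and meets each boundary plane in at most one line.
\end{enumerate}
By a \emph{small surface} we mean an essential sphere, disc, annulus or torus. A compact orientable manifold whose boundary is a nonempty union of tori is hyperbolic if and only if it contains no small surface. We recall a standard lemma.

\begin{lemma}\label{minimal}
Let $V$ be obtained from a hyperbolic manifold $N$ by Dehn filling some boundary tori. If $V$ contains a small surface, then it contains a small surface $\Sigma$ that meets the filling solid tori in $n\ge1$ meridian discs, with $F=\Sigma\cap N$ essential in $N$ and $\chi(F)<0$.
\end{lemma}

\begin{proof}
Take $\Sigma$ to be a sphere if possible, otherwise a disc if possible, and otherwise an annulus or torus. Minimize $n$. Since $N$ has no small surface, $n\ge1$. Surgery along a compressing disc for $F$ would reduce $n$, so $F$ is incompressible. Hence $F$ is essential or is a boundary-parallel annulus \cite[Lemma 1.10]{Ha}. In the latter case $\Sigma$ would be a sphere bounding a ball. Finally $\chi(F)<0$, because $F$ is not small.
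\end{proof}

\section{An index inequality}

Inequalities of the following kind are due, for one cusp, to Gabai \cite[Theorem 8.8]{Ga}, Wu \cite{Wu} and Ichihara \cite{Ic}. We need a version for several cusps, which we prove by the path-following argument of Sperner's lemma.

\begin{lemma}\label{index}
Let $F$ be an essential surface, with $\partial F\neq\emptyset$ and $\chi(F)<0$, in a finite cover of the pseudo-Anosov mapping torus $N$. Then, summing over the components $\sigma$ of $\partial F$,
\[\sum_{\sigma}\kappa(\sigma)\le-2\chi(F).\]
\end{lemma}

\begin{proof}
Choose an ideal triangulation of $F$. It has $-2\chi(F)$ triangles. Lift it to a component $\tilde F\subset\tilde N$ of the preimage of $F$, with deck group $H=\pi_1F\le\pi_1N$. By (E), we may identify its vertices with distinct parabolic points.

Let $\mathcal S$ be the set of sectors based at those vertices that lie over curves $\sigma$ with $\kappa(\sigma)>0$. The stabilizer in $H$ of such a vertex is cyclic, and a generator shifts the sectors there by $\kappa(\sigma)$. So $H$ acts freely on $\mathcal S$ with $\sum\kappa(\sigma)$ orbits.

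A sector $\Delta=(v,\xi,\xi')$ divides the circle into half-open arcs $[v,\xi)$, $[\xi,\xi')$, $[\xi',v)$, which we colour $1,2,3$. Call a triangle of $\tilde F$ \emph{rainbow for $\Delta$} if its vertices have three different colours. A triangle is rainbow for at most one sector. Indeed, the vertices of any other sector $\Delta'$ lie in the closure of one of the arcs of $\Delta$, and then the other two arcs of $\Delta$ lie in a single arc of $\Delta'$. Being rainbow is an $H$-invariant relation. It therefore suffices to find a rainbow triangle for every $\Delta\in\mathcal S$.

Say that an edge \emph{straddles} the sector $(v,\xi,\xi')$ if its endpoints $u,u'$ lie in $L_v$ and $u<\xi<\xi'<u'$. We claim that an edge straddles only finitely many sectors. In the upper half-plane with $v=\infty$, a straddling geodesic enters the horoball $\{\operatorname{Im} z>\frac12\min_j(\xi_{j+1}-\xi_j)\}$. These horoballs form a $\pi_1S$-invariant family, so a geodesic joining two parabolic points meets only finitely many of them. At each $v$ it straddles only finitely many sectors. This proves the claim.

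There are thus finitely many $H$-orbits of pairs consisting of an edge and a sector that it straddles. As $H$ acts freely on $\mathcal S$, each $\Delta\in\mathcal S$ is straddled by only finitely many edges.

Suppose that $\Delta=(v,\xi,\xi')\in\mathcal S$ has no rainbow triangle. Then each triangle has zero or two edges with endpoint colours $\{1,3\}$. These edges are therefore dual to disjoint bi-infinite lines in the dual tree of the triangulation. Let $w_i$ ($i\in\Z$) be the neighbours of $v$ in order. Since $\kappa>0$ at $v$, we may index them so that $w_i\to\pm\infty$ in $L_v$ as $i\to\pm\infty$. The edge $vw_i$ has colours $\{1,3\}$ for $i\gg0$, but not for $i\ll0$. So one of the lines crosses $vw_i$ for all $i\gg0$, and in its other direction leaves the fan of triangles at $v$. Being a line in a tree, it never returns. It then crosses infinitely many $\{1,3\}$-edges not incident to $v$. All of them straddle $\Delta$, a contradiction.
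\end{proof}

Suppose now that every filling slope in Lemma~\ref{minimal} has $\kappa\ge2$. Lemma~\ref{index} gives
\[2n\le\sum_\sigma\kappa(\sigma)\le2n-2\chi(\Sigma).\]
Since $\chi(\Sigma)\ge0$, we obtain:
\begin{enumerate}
\item[($*$)] $\chi(\Sigma)=0$, the surface $\Sigma$ meets only filling solid tori whose slopes have $\kappa=2$, and every component of $\partial\Sigma$ has $\kappa=0$.
\end{enumerate}

\section{The borderline case}\label{s:border}

\begin{proposition}\label{border}
Let $\phi$ be pseudo-Anosov. Let $C_+$ and $C_-$ be one-pronged boundary components, fixed pointwise, with $c(\phi,C_\pm)=\pm2$. Either may be absent. Then the manifold obtained from $N$ by filling the meridians of $C_+$ and $C_-$ contains no small surface.
\end{proposition}

\begin{proof}
Suppose otherwise, and take $\Sigma$ and $F$ from Lemma~\ref{minimal}. Let $n_\pm$ be the number of components of $\partial F$ on the torus of $C_\pm$. By ($*$),
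\[-\chi(F)=n_++n_->0.\]
By ($*$) and \eqref{kappa}, no component of $\partial F$ has the slope of the fiber. So we may make $\partial F$ transverse to the fibers.

By Roussarie--Thurston general position (\cite[Theorem 4]{Th1}; see also \cite{GY}), an essential surface with boundary transverse to the fibers can be isotoped so that all its tangencies with the fibers are saddles. We do this, and put the saddles in distinct fibers. There are $n_++n_-$ of them. We may assume that the boundary curves on the tori of $C_\pm$ have the form $\{pt\}\times S^1$.

Let $\Gamma_t\subset S$ be the level set at height $t$ of the preimage of $F$ in $S\times\R$. Then $\Gamma_{t+1}=\phi^{-1}(\Gamma_t)$. We call the components of $\Gamma_t$ \emph{leaves}, their endpoints \emph{ends}, and the components of its preimage in $\tilde S$ \emph{lifted leaves}. The $n_\pm$ ends on $C_\pm$ do not depend on $t$. Let $t_j$ ($j\in\Z$) be the heights of the saddles, in increasing order.

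By (E), a lifted leaf, singular or not, has at most one end on each boundary line. It also contains no closed loop. Such a loop would bound a disc in the preimage of $F$, on which $t$ would have a local extremum.

\smallskip
\noindent\textbf{Step 1: counting crossings.}
Fix one of the two laminations. Let $\tilde C$ be a boundary line over $C_+$ or $C_-$, with parabolic point $v$. For a lifted end $a\in\tilde C$ and a regular value $t$, let $w_t(a)\in L_v$ be the parabolic point at the other end of the lifted leaf through $a$. Since leaves are disjoint, $w_t(a)$ is weakly monotone in $a$. As a function of $t$, it changes only when $a$ lies on a singular leaf. We say that $a$ \emph{crosses} the prong $v\xi$ when $w_t(a)$ jumps over $\xi$.

We have $w_{t+1}(a)=\phi^{-1}(w_t(a))$. So in one period each end on $C_+$ makes a net two crossings downwards, and each end on $C_-$ makes a net two crossings upwards.

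For a lifted singular leaf $K$ that has ends, let $P(K)\subset\HH^2$ be the closed convex hull of the corresponding parabolic points. These hulls, for a given height, have disjoint interiors, because the lifted leaves are disjoint and connected. An end $a\in K\cap \tilde C$ crosses a prong exactly when that prong starts from $v$ into the interior of $P(K)$. Hence, at a given saddle, each prong is crossed by at most one lifted end. As $C_\pm$ is one-pronged, the prongs at $v$ form one orbit of the deck group. So each saddle produces at most one crossing in total among the ends on $C_+$, and at most one among those on $C_-$.

It follows that $2n_\pm\le n_++n_-$. Therefore $n_+=n_-=:m\ge1$. Moreover, \emph{every saddle produces exactly one crossing at $C_+$, downwards, and exactly one at $C_-$, upwards.} Call the two ends that make these crossings \emph{marked}.

For a fixed prong $v\xi$, the lifted ends with $w_t(a)<\xi$ form an initial segment of the ends on $\tilde C$. At every saddle this segment gains one element (for $C_+$) or loses one element (for $C_-$). Thus:
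\begin{enumerate}
\item[(Q)] At successive saddles, the marked end on $C_\pm$ runs through the $m$ ends on $C_\pm$ in cyclic order. The direction is the same for both laminations.
\end{enumerate}

\smallskip
\noindent\textbf{Step 2: the long side.}
Every singular leaf has ends. It is therefore a \emph{cross} with four ends or a \emph{loop} with two tails. Since $F$ is orientable, the level curves are oriented, with incoming and outgoing branches alternating at a saddle. So a loop joins adjacent branches.

The frontier components of a regular neighbourhood of the singular leaf are parallel to regular leaves that exist just before or just after the saddle. Call these its \emph{old} and \emph{new sides}. One old and one new side meet at each end. The sides straighten to the sides of $P(K)$, as follows.
\begin{itemize}
\item For a cross, $P(K)$ is an ideal quadrilateral with sides alternately old and new. At adjacent vertices the jumps of $w_t$ have opposite directions. At opposite vertices they have the same direction. Hence the two marked vertices are adjacent.
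\item For a loop, the sides are two arcs and a circle. The hull $P(K)$ has a bi-infinite chain of vertices, all marked, joined by the lifts of the two arcs. It has one more side, the axis of the circle, unless the circle is peripheral.
\end{itemize}

From each marked vertex a prong enters $P(K)$. It must leave again, since every ideal point of $P(K)$ is fixed by a nontrivial deck transformation. We claim that all these prongs leave through one side, which we call the \emph{long side}.

For a cross, the two prongs are disjoint and start at adjacent vertices. So both leave through the side opposite to the side joining those vertices. For a loop, suppose that some prong leaves through a side of the chain. It cuts off a finite nonzero number of vertices. The prong from one of those vertices cuts off fewer, and we obtain an infinite descent. So the circle is not peripheral, and it is the long side.

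Let $\mu$ be the transverse measure of the lamination. For a regular leaf, let $\mu$ denote the measure of its geodesic representative, taken to be zero for a peripheral circle. Let $\mu(\Gamma_t)$ be the sum over the leaves. It is finite, and it is positive because $\Gamma_t$ contains essential arcs.

Cut $P(K)$ along the prongs just considered. Each piece is bounded by prong segments, a subarc of the long side, and one other side. The lamination misses the prongs and does not run out a cusp. So each of its segments in a piece joins the long side to the other side. In $S$ this gives
\[\mu(\text{long side})=\sum\mu(\text{other sides}).\]
In particular, $\mu(\Gamma_t)$ does not increase at a saddle whose long side is old. It does not decrease at a saddle whose long side is new.

\smallskip
\noindent\textbf{Step 3: the long sides are all old or all new.}
If not, then by periodicity the long side is new at some $t_j$ and old at $t_{j+1}$. Fix a line $\tilde C$ over $C_+$ and a prong $\rho=v\xi$ there. Let $a,a'\in\tilde C$ be the lifted ends that cross $\rho$ at $t_j$ and $t_{j+1}$. Let $K,K'$ be the lifted singular leaves containing them. Both crossings are downwards, so $a\ne a'$.

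For $t_j<t<t_{j+1}$, consider the lifted leaves whose geodesic representatives cross $\rho$. Each separates $\tilde C$ from $\xi$, so they are nested. The long side of $K$ is one of them, and it is the nearest to $\tilde C$. To see this, take $t$ close to $t_j$. A nearer leaf would meet a small neighbourhood of $K$, since this neighbourhood connects $\tilde C$ to the long side. It would therefore be another side of $K$. But $\rho$ crosses only one side of the convex set $P(K)$.

By the same argument the long side of $K'$ is the nearest to $\tilde C$. The leaves change only by isotopy between $t_j$ and $t_{j+1}$, so these two long sides are the same leaf. Hence $K\times\{t_j\}$ and $K'\times\{t_{j+1}\}$ lie in one component of the preimage of $F$. That component meets the plane $\tilde C\times\R$ in both $\{a\}\times\R$ and $\{a'\}\times\R$, contradicting (E).

\smallskip
\noindent\textbf{Step 4: comparing the two laminations.}
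Steps 1--3 apply to each lamination. Over one period $\mu(\Gamma_t)$ is multiplied by $\lambda^{-1}$ for one lamination, say $\Lambda_1$, and by $\lambda$ for the other, $\Lambda_2$. Here $\lambda>1$ is the dilatation. So every long side for $\Lambda_1$ is old, and every long side for $\Lambda_2$ is new.

For a loop the circle is the long side for both laminations. Hence every singular leaf is a cross. Its $\Lambda_1$-marked ends are joined by an old side, and its $\Lambda_2$-marked ends by a new side. These two sides share exactly one end. So on exactly one of $C_+$ and $C_-$ the two marked ends coincide. By (Q), this is the same component for all saddles. Call it $C$, and call the other one $C'$.

We can now label the ends of each cross cyclically by $u_1,u_2,u_3,u_4$ so that:
\begin{itemize}
\item $u_1\in C$ is marked for both laminations;
\item $u_2\in C'$ is marked only for $\Lambda_1$, and $u_4\in C'$ is marked only for $\Lambda_2$;
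\item the old sides are $u_1u_2$ and $u_3u_4$, and the new sides are $u_1u_4$ and $u_2u_3$.
\end{itemize}
Every side has an end on $C'$. Every regular arc runs into a saddle, since otherwise it would sweep out a component of $F$ without saddles. So every arc of $\Gamma_t$ has an end on $C'$. There are $m$ ends on each of $C$ and $C'$, so every arc joins $C$ to $C'$. In particular $u_3\in C$ at every saddle.

Fix a saddle $t_j$, and let $a=u_1$ and $a'=u_4$ there. After this saddle $a$ and $a'$ are joined by an arc. Let $t_k$ be the next saddle involving this arc. There $a'$ is $u_2$ or $u_4$. If it were $u_4$, a lift of $a'$ would cross two prongs of $\Lambda_2$ in the same direction without crossing a prong of $\Lambda_1$. This is impossible, since the endpoints of the prongs of each lamination form a coset of $\Z$ in $L_v$.

So at $t_k$ we have $a'=u_2$, and hence $a=u_1$. The end $a$ is thus marked at both $t_j$ and $t_k$, and (Q) gives $j\equiv k\pmod m$. By (Q) again, the $\Lambda_1$-marked end on $C'$ is the same at $t_j$ as at $t_k$, namely $a'$. But at $t_j$ the end $a'=u_4$ is not marked for $\Lambda_1$. This contradiction completes the proof.
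\end{proof}

\section{Proof of Theorem~\ref{A}}

\subsection{Pseudo-Anosov monodromy}

\begin{proposition}\label{pA}
If $\phi$ is pseudo-Anosov and $\cc$ is admissible, then $M$ is hyperbolic.
\end{proposition}

\begin{proof}
Represent $\phi$ by a pseudo-Anosov homeomorphism outside a collar of $\partial S$. Drill out the suspension orbits of its interior singular points. Then $M$ is a Dehn filling of a pseudo-Anosov mapping torus $N$ whose fiber $S^\circ$ has no interior singularities.

By \eqref{kappa}, the filling slopes on the new boundary tori have $\kappa\ge3$. The meridian of $C_i$ has $\kappa=p_i|c_i|$. If this is at most $2$, then $c_i$ is $0$, $\pm1/p_i$ or $\pm2/p_i$. By (A1), this forces $p_i=1$ and $c_i=\pm2$. So every filling slope has $\kappa\geq 2$.

Let $M'$ be obtained from $N$ by filling only the slopes with $\kappa=2$. By (A2) and Proposition~\ref{border}, $M'$ has no small surface. Also $\partial M'\neq\emptyset$. Otherwise $S^\circ$ would have just one or two boundary components, each one-pronged, contrary to the Euler--Poincar\'e formula $\sum(2-p)=4-4\operatorname{genus}(S^\circ)$. Hence $M'$ is hyperbolic.

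Let $\hat M$ be any finite cover of $M$, and let $\hat N\subset\hat M'\subset\hat M$ be the preimages of $N$ and $M'$. Meridian discs lift homeomorphically, so the filling slopes of $\hat N$ have the same values of $\kappa$ as their images. If $\hat M$ had a small surface, then by Lemma~\ref{minimal} and ($*$) it would have one contained in $\hat M'$. This surface would be essential in the hyperbolic manifold $\hat M'$, which is impossible. So no finite cover of $M$ contains a small surface.

If $\partial M\ne\emptyset$, it follows that $M$ is hyperbolic. Suppose that $M$ is closed. As $p_i|c_i|\geq2$ for all $i$, the suspended lamination is essential in $M$, so $\pi_1M$ is infinite (\cite{GO}; see \cite[Theorem 7.5]{IK}). A closed irreducible Seifert manifold with infinite fundamental group has a toroidal finite cover. So $M$ is irreducible, atoroidal and not Seifert fibered. By geometrization it is hyperbolic.
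\end{proof}

In this case $M$ is irreducible and is neither toroidal nor Seifert fibered, as required.

\subsection{Periodic monodromy}\label{s:per}
Let $\phi$ be freely isotopic to a map $f$ of order $d$. The group generated by $f$ acts faithfully on each $C_i$, so $c_i=k_i/d$ with $\gcd(k_i,d)=1$. By (A1),
\begin{equation}\label{ki}
|k_i|\ge2,\quad\text{with equality only if }d=1.
\end{equation}
The suspension of $f$ is a Seifert fibration of the mapping torus over the hyperbolic orbifold $S/f$. Its fiber meets the meridian of $C_i$ exactly $|k_i|$ times. So it extends to a Seifert fibration of $M$. The base $O$ is obtained from $S/f$ by replacing the image of each $C_i$ with a cone point of order $|k_i|$.

Call cone points and boundary components \emph{special points}. The orientable orbifolds $O$ and $S/f$ have the same genus and the same number of special points. This number is at least three if the genus is zero. In particular $M$ is irreducible. Being Seifert fibered, it is not hyperbolic.

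The map $\phi$ is reducible exactly when $S/f$ contains an essential simple closed curve, that is, when $S/f$ is not a sphere with three special points. The same condition on $O$ is equivalent to the existence of a vertical essential torus in $M$. Every essential torus is isotopic to a vertical or a horizontal one \cite[Proposition 1.11]{Ha}. So (T1) fails exactly when $O$ is a sphere with three special points and $M$ contains a horizontal torus.

In that case $M$ is closed, and the cone orders of $O$ are $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$. Suppose that the torus meets a regular Seifert fiber $n$ times. Its intersection with the mapping torus has boundary homologous, up to a common sign, to $n/k_i$ times the meridian on the $i$th boundary torus. The total intersection number of this boundary with $\partial S$ is zero. Hence
\[\sum_i 1/k_i=0.\]
This excludes $r=1$. If $r=2$, then $|k_1|=|k_2|$, and the third cone order divides $d$, so is coprime to $k_1$. None of the three triples has this form. So $r=3$ and $(k_1,k_2,k_3)$ is flat. By \eqref{ki}, $d=1$. Thus $S$ is a pair of pants and $\cc$ is flat.

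Conversely, if $S$ is a pair of pants and $\cc$ is flat, then $M$ has Euclidean base and Euler number $\pm\sum 1/c_i=0$. So it is a torus bundle. A pair of pants has no essential curve, so $\phi$ is not reducible.

\subsection{The remaining case}
Suppose that $\phi$ is neither periodic nor pseudo-Anosov. We must show that $M$ is irreducible, toroidal and not Seifert fibered.

The canonical reduction system of $\phi$ is nonempty. It suspends to a union $\mathcal T$ of tori. Each piece of $M$ cut along $\mathcal T$ is the mapping torus of a pseudo-Anosov or periodic first-return map on a subsurface $X$ with $\chi(X)<0$, filled along the meridians of those $C_i$ that lie in $X$. If $X$ contains some $C_i$, then $X$ is invariant and $c(\phi|_X,C_i)=c_i$. A subvector of an admissible vector is admissible.

The pseudo-Anosov pieces are hyperbolic, by Proposition~\ref{pA} or, if nothing is filled, by Thurston's theorem. The periodic pieces are Seifert fibered as in Section~\ref{s:per}. Their bases have nonempty boundary, and have positive genus or at least three special points. So each base is hyperbolic or is the disc $D^2(2,2)$ with two cone points of order $2$.

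If the base is $D^2(2,2)$, at least one cone point comes from a filling, since the base before filling is hyperbolic. By \eqref{ki} we then have $d=1$. So $X$ is a pair of pants with two filled boundary components. By (A2) their coefficients are $2$ and $-2$, and there is at most one such piece. Call it $J$ if it exists. It is the twisted $I$-bundle over the Klein bottle.

Every piece is irreducible with incompressible boundary, and no piece is $T^2\times I$. Hence $M$ is irreducible and the tori of $\mathcal T$ are essential.

Suppose that $M$ is Seifert fibered. After an isotopy, $\mathcal T$ is horizontal or vertical. If it is horizontal, every piece is an $I$-bundle. Then $J$ is the only piece, which is absurd because it has only one boundary torus. So $\mathcal T$ is vertical, and every piece is periodic.

A piece with hyperbolic base has a unique Seifert fibration up to isotopy \cite[Chapter VI]{Ja}, namely the suspension fibration. The piece $J$ has exactly one other fibration. Its fiber on $\partial J$ is the slope that is torsion in $H_1(J)$. This slope is the third boundary curve $\gamma$ of $X$. Indeed, if $C_1,C_2$ are the filled components, the two fillings give $2[C_1]=-2[C_2]$, so $2[\gamma]=0$. But the fiber of the piece adjacent to $J$ is transverse to the pages, so it does not have slope $\gamma$.

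Thus the fibration of $M$ restricts to the suspension fibration on every piece. These fibrations therefore match along $\mathcal T$, and the mapping torus of $\phi$ is Seifert fibered. This implies that $\phi$ is periodic \cite{Th3}, a contradiction. Theorem~\ref{A} is proved.\qed

\section{Proof of Theorem~\ref{B}}\label{s:examples}

We use two constructions of pseudo-Anosov maps.

\emph{Thurston's construction} (\cite{Th2}, \cite[Section 14.1]{FM}). Let $A,B$ be multicurves in minimal position that together fill. Then $T_A^mT_B^n$ is affine in a singular flat structure, with trace $2-mn\nu$ for some $\nu\geq1$. In particular it is pseudo-Anosov if $mn<0$ or $mn>4$. A boundary component lying in a complementary $2b$-gon of $A\cup B$ then has $b$ prongs.

\emph{Fathi's theorem} \cite{Fa}. If the orbit of a simple closed curve $\delta$ under a mapping class $\psi$ fills the surface, then $T_\delta^n\psi$ is pseudo-Anosov for all but finitely many $n$.

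Inverting the monodromy negates $\cc$ and does not change the unoriented manifold. So after reordering we may assume one of the following, and we define $b$ and $\epsilon$ accordingly:
\begin{enumerate}
\item[(I)] $c_1=2/b$ with $b\ge2$, and $\epsilon=1$;
\item[(II)] $c_1=c_2=2$, with $b=1$ and $\epsilon=1$;
\item[(III)] $c_1=0$, with $b=2$ and $\epsilon=-1$.
\end{enumerate}
Call $C_1$, and also $C_2$ in case (II), \emph{distinguished}. We first realize $\cc$ by a reducible map. We then make the map pseudo-Anosov without changing $\cc$.

\subsection{The distinguished components}
Take a $2b$-gon with sides labelled alternately $A$ and $B$, and with a hole bounded by $C_1$. In case (II) take a second one, with a hole bounded by $C_2$. Glue two $A$-sides together orientably, using one from each polygon in case (II).

Add an outer collar, and extend the sides into it so that each vertex becomes a transverse crossing of an $A$-strand and a $B$-strand. At the two ends of the glued edge the $B$-sides continue one another, so only the $A$-strand is extended there. The numbers of loose $A$-ends and $B$-ends are $2b-2$ and $2b-4$, or $2$ and $0$ in case (II). Join loose ends with the same label in pairs along orientable bands. This gives multicurves $A$ and $B$ with connected union.

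Now replace each component of $B$ by three parallel copies, still calling the result $B$, and make a hole in each new rectangular region. Call the resulting surface $S_0$. It is a regular neighbourhood of $A\cup B$. Each \emph{face}, that is, each component of $S_0\setminus(A\cup B)$, contains one boundary component. So $A$ and $B$ are in minimal position and fill $S_0$. By construction:
\begin{enumerate}
\item[(a)] Each distinguished face has $2b$ sides.
\item[(b)] There is a properly embedded arc $e$, contained in the closure of the distinguished faces, that misses $B$ and crosses $A$ exactly once. Let $\gamma$ be the component of $A$ that it crosses.
\item[(c)] Each undistinguished face is adjacent across an edge of $B$ to a different undistinguished face.
\end{enumerate}
Put $g=T_A^2T_B^{3\epsilon}$. This map is pseudo-Anosov on $S_0$.

Let $C$ be distinguished, and let $v$ be a corresponding parabolic point. The following argument is valid in $S_0$, and also in any surface containing $S_0$ as an essential subsurface and $C$ as a boundary component. Realize $A$ and $B$ by geodesics. The sides of the lifted face at $v$ lie, in increasing order, on lifts $\dots,\tilde a_j,\tilde b_j,\tilde a_{j+1},\dots$ of components of $A$ and $B$. Consecutive ones cross. So their larger endpoints $\alpha_j,\beta_j\in L_v$ satisfy
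\[\alpha_j<\beta_j<\alpha_{j+1},\qquad\alpha_{j+b}=\alpha_j+1.\]
The point $\alpha_j$ is the endpoint of a ray that crosses the face and then runs alongside $\tilde a_j$. By (F2), it is fixed by $T_A$, and by every map supported away from $A$ and the distinguished faces. Similarly $T_B$ fixes $\beta_j$. Hence
\begin{equation}\label{cert1}
g(\alpha_j)\le T_A^2(\beta_j)\le\alpha_{j+1}\ \text{ if }\epsilon=1,\qquad
g(\alpha_j)\le\alpha_j\ \text{ if }\epsilon=-1.
\end{equation}

If $\epsilon=1$, then $c(g,C)\le1/b$ by (F3). Also $c(g,C)\in\frac1b\Z$, and $c(g,C)>0$ because $g$ is a right-veering pseudo-Anosov map \cite[Proposition 3.1]{HKM}. So $c(g,C)=1/b$. If $\epsilon=-1$, then $T_B^{-3}\le g\le T_A^2$ on $L_v$. Both bounds have fixed points, so $c(g,C)=0$. In every case $g^2$ has the required coefficient at each distinguished component.

\subsection{The other components}
Let $c_i=k/q$, with $q>0$, be one of the remaining entries. Let $Y$ be a torus with two boundary components $C$ and $D$. Write it as the union of pairs of pants $Y_C\supset C$ and $Y_D\supset D$ glued along two curves. Let $a$ be one of these curves, and choose a simple closed curve $a'$ such that $a\cup a'$ fills $Y$.

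Let $S_i\to Y$ be the $q$-fold cyclic cover dual to an arc from $C$ to $D$. The preimages $C_i$ and $D_i$ of $C$ and $D$ are connected. Let $A_i$, $B_i$, $Z_i$ be the preimages of $a$, $a'$, $Y_C$. A suitable generator of the deck group, adjusted in collars to fix the boundary pointwise, gives a map $\rho$ with $\rho^q=T_{C_i}T_{D_i}^{\,l}$ for some integer $l$. It commutes with $T_{A_i}$ and $T_{B_i}$. Put
\[\phi_i=T_{B_i}^{-1}T_{A_i}\rho^k,\qquad\text{so that}\qquad
\phi_i^q=(T_{B_i}^{-1}T_{A_i})^q\,T_{C_i}^k\,T_{D_i}^{kl}.\]
The map $T_{B_i}^{-1}T_{A_i}$ is pseudo-Anosov. Its coefficient at $C_i$ is zero, by the argument used above for $\epsilon=-1$. So $\phi_i$ is pseudo-Anosov and $c(\phi_i,C_i)=k/q$.

Let $v$ be a parabolic point over $C_i$. Choose an essential arc in $Z_i$ with both ends on $C_i$, and let $z_0\in L_v$ be the far endpoint of a lift starting at $v$. Put $z_j=\rho^j(z_0)$. Each $z_j$ is the endpoint of a lift of an arc in $Z_i$. So it is fixed by $T_{A_i}$, and by every map supported away from $Z_i$. By (F1),
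\begin{equation}\label{cert2}
z_{j+q}=z_j+1,\qquad\phi_i(z_j)\le z_{j+k}.
\end{equation}
This remains true when another surface is attached along $D_i$.

\subsection{Making the map pseudo-Anosov}
Take a connected surface $W$ of genus two, with one boundary component for each undistinguished boundary component of $S_0$ and one for each $D_i$. Glue $S_0$ and the $S_i$ to $W$ along these curves. The result is a connected surface $S$ with boundary $C_1\cup\dots\cup C_r$.

Let $\psi$ be $g^2$ on $S_0$, $\phi_i$ on each $S_i$, and any pseudo-Anosov map fixing the boundary on $W$. Its coefficient vector is $\cc$.

Let $Z$ be the union of a thin neighbourhood of $A$, the closed distinguished faces, and the $Z_i$. Let $U$ be the component of $S\setminus Z$ containing $W$. Each component of $Z$ contains a homotopically nontrivial curve, so $U$ is $\pi_1$-injective in $S$.

Every component of $\partial W$ is essential and non-peripheral in $U$. For a component in $S_0$, property (c) gives a closed curve in $U$ that crosses it exactly once. A curve $D_i$ separates $U$ into the preimage of $Y_D$ and a surface containing $W$, and both have negative Euler characteristic. So there is a simple closed curve $\delta\subset U$ that intersects every component of $\partial W$ essentially. For example, take a high iterate of a curve under a pseudo-Anosov map of $U$.

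The $\psi$-orbit of $\delta$ fills $S$. Indeed, an essential curve $\eta$ is either a component of $\partial W$, and so meets $\delta$, or contributes an essential arc or curve to one of the pieces $S_0$, $S_i$, $W$. The curve $\delta$ contributes an essential arc to that piece, and $\psi$ is pseudo-Anosov there. So $\psi^j(\delta)$ intersects $\eta$ essentially for large $j$.

By Fathi's theorem, $\phi=T_\delta^n\psi$ is pseudo-Anosov for large $n>0$. By (F1), $c(\phi,C_i)\ge c_i$ for all $i$. On the other hand, $\delta$ misses $Z$. So the points $\alpha_j$ or $z_j$ associated with $C_i$ are fixed by $T_\delta$, as well as by the factors of $\psi$ supported on the other pieces. Now \eqref{cert1}, \eqref{cert2} and (F3) give $c(\phi,C_i)\le c_i$. Hence $\phi$ has coefficient vector $\cc$.

\subsection{The Klein bottle}
The arc $e$ lies in $Z$, so it misses $\delta$. By (b), we can write
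\[\phi=h_0\,T_\gamma^2\,h_1\,T_\gamma^2\,h_2,\]
where each $h_j$ is the identity near $e$. In the open book with monodromy $h_0h_1h_2$, the annulus $e\times S^1$ and two meridian discs of the binding form an embedded sphere.

Inserting the two factors $T_\gamma^2$ amounts to $(-\frac12)$-surgery, relative to the page framing, on two copies of $\gamma$ in different pages. Each copy meets the sphere once. Removing their neighbourhoods leaves an annulus bounded by two old meridians. Each old meridian meets the new meridian twice, so it bounds a M\"obius band in the new solid torus. The annulus and the two M\"obius bands form an embedded Klein bottle in $M(S,\phi)$.

A closed orientable hyperbolic $3$-manifold contains no embedded Klein bottle. Otherwise the boundary torus of its regular neighbourhood would compress to the outside, and by irreducibility would bound a solid torus there. The fundamental group would then be a quotient of the Klein bottle group, hence virtually abelian. This proves Theorem~\ref{B}.\qed

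\begin{example}
On the four-holed sphere, let $\gamma$ and $\beta$ be essential curves meeting twice, with $\beta$ separating $C_1\cup C_2$ from $C_3\cup C_4$. Here $\nu=4$, so $T_\gamma^2T_\beta$ is pseudo-Anosov. The arguments above show that $(T_\gamma^2T_\beta)^2\,T_{C_3}^{m-2}\,T_{C_4}^{n-2}$ is pseudo-Anosov with coefficient vector $(2,2,m,n)$, and that its manifold contains a Klein bottle, for all integers $m,n$. In contrast, by Theorem~\ref{A}, every pseudo-Anosov open book with coefficient vector $(2,-2,m,n)$ and $|m|,|n|\geq3$ is hyperbolic.
\end{example}

\end{document}
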